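# Two-Dimensional Compressible Nematic Liquid Crystal Flows with Linear and Sublinear Bulk Viscosity: Global Strong Solutions and Large-Time Behavior

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two-dimensional compressible nematic liquid crystal flows with constant shear viscosity and bulk viscosity $\lambda(\rho)$, on the torus or in a bounded domain with slip boundary conditions. For planar directors, Lei and Wang obtained global strong solutions with large data and vacuum when $\lambda=\rho^\beta$, $\beta>4/3$. We replace this restriction by the Osgood condition $\int^\infty\lambda(s)s^{-2}(\log s)^{-1}ds=\infty$ and two mild structural assumptions. This covers every $\beta\ge1$, as well as sublinear laws such as $\rho/\log\log\rho$. The director may take values in a closed hemisphere, and the domain may have holes. The density is bounded uniformly in time, and the solution converges exponentially if the director is planar or the domain is simply connected.

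## 1. Introduction and main results

The simplified Ericksen–Leslie system for a compressible nematic fluid is
$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\\
(\rho u)_t+\operatorname{div}(\rho u\otimes u)-\mu\Delta u-\nabla((\mu+\lambda(\rho))\operatorname{div}u)+\nabla P=-\nabla d\cdot\Delta d,\\
d_t+u\cdot\nabla d=\Delta d+|\nabla d|^2d,\qquad |d|=1 .
\end{cases}\tag{1.1}
$$
The unknowns are the density $\rho\ge0$, the velocity $u\in\mathbb R^2$ and the director $d\in\mathbb S^2$. We take $P=\rho^\gamma$ with $\gamma>1$, and $\mu>0$ constant. Put
$$
\nu(s)=2\mu+\lambda(s),\qquad \Lambda(s)=\int_1^s\frac{\nu(z)}z\,dz .
$$
We assume that, for some $b,c_0>0$ and $0\le\alpha<1/2$,
$$
0\le\lambda\in C^1([0,\infty))\cap C^2((0,\infty)),\qquad s|\lambda'(s)|\le b\,\nu(s),\tag{1.2}
$$
$$
\Lambda(s)\ge c_0\,s(\log s)^{-\alpha}\quad\text{for } s\ge2,\tag{1.3}
$$
$$
\int_2^\infty\frac{\lambda(s)}{s^2\log s}\,ds=\infty .\tag{1.4}
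$$
Examples are $\lambda=\rho^\beta$ with $\beta\ge1$, and $\lambda=\rho/\log\log(e^e+\rho)$.

We prescribe $(\rho,\rho u,d)|_{t=0}=(\rho_0,\rho_0u_0,d_0)$ and work in one of two settings.

1. $\Omega=\mathbb T^2$. All boundary terms and boundary conditions below are then void.
2. $\Omega\subset\mathbb R^2$ is a bounded smooth domain with outer normal $n$, and
$$
u\cdot n=0,\qquad\operatorname{curl}u=-Au\cdot n^\perp,\qquad\partial_nd=0\quad\text{on }\partial\Omega.\tag{1.5}
$$
Here $n^\perp=(n_2,-n_1)$ and $A\ge0$ is smooth. If $\Omega$ is not simply connected, we require $A\not\equiv0$. Both $n$ and $A$ are extended smoothly to $\overline\Omega$.

For constant $d$, (1.1) is the barotropic Navier–Stokes system. With $\lambda=\rho^\beta$, Vaigant and Kazhikhov [1] solved it globally for large data when $\beta>3$. Huang and Li [2] reached $\beta>4/3$ with vacuum. Slip boundaries, time-uniform bounds and multiply connected domains were treated in that range in [3], [4] and [5].

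Fan, Jiang, Li and Lü [6, 7] recently reached every $\beta>1$. In bounded domains they assume (1.2) and $\Lambda(s)\ge cs(\log s)^a$ with $a>1/2$, which excludes $\lambda=\rho$. The linear law was then treated by Fan, Huang and Lei [8] on $\mathbb T^2$, with a time-dependent density bound, and by Li, Liang and Ye [9] in $\mathbb R^2$ with far-field vacuum.

For the coupled system, Zhong and Zhou [10] needed $\beta>4/3$ and a positive lower bound on one component of $d_0$. Lei and Wang [11] removed the latter condition for planar directors, that is, for $d_0^3\equiv0$. They also proved a uniform density bound and exponential decay, on $\mathbb T^2$ and in simply connected domains, and left the range $1<\beta\le4/3$ open.

We write $\int f=\int_\Omega f\,dx$, $\oint f=\int_{\partial\Omega}f\,ds$, $\|f\|_p=\|f\|_{L^p}$, and $\bar f$ for the mean of $f$. Further,
$$
\nabla^\perp=(\partial_2,-\partial_1),\qquad \dot f=D_tf=f_t+u\cdot\nabla f,
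$$
$$
\omega=\operatorname{curl}u=\nabla^\perp\cdot u,\qquad G=\nu(\rho)\operatorname{div}u-P,\qquad \tau=\Delta d+|\nabla d|^2d .
$$
A vector field is *tangent* if its normal component vanishes on $\partial\Omega$. The tangent fields with zero divergence and curl form a finite-dimensional space $\mathcal H$ of smooth fields. It consists of the constants on $\mathbb T^2$ and is trivial if $\Omega$ is simply connected.

**Definition 1.1.** A strong solution on $[0,T]$ satisfies (1.1) almost everywhere, satisfies the initial and boundary conditions, and has the regularity
$$
\begin{cases}
\rho\in C([0,T];W^{1,q}),\quad\rho_t\in L^\infty(0,T;L^2),\quad\rho u\in C([0,T];L^2),\\
u,\nabla d\in L^\infty(0,T;H^1)\cap L^{(q+1)/q}(0,T;W^{2,q}),\\
\sqrt t\,u,\ \sqrt t\,\nabla d\in L^2(0,T;W^{2,q})\cap L^\infty(0,T;H^2),\\
\sqrt t\,u_t,\ \sqrt t\,\nabla d_t,\ \sqrt t\,\nabla^3d\in L^2(0,T;H^1),\\
\sqrt\rho\,u_t,\ \nabla d_t,\ \nabla^3d\in L^2(0,T;L^2).
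\end{cases}\tag{1.6}
$$

**Theorem 1.1.** *Assume (1.2)–(1.4). Let $q>2$ and*
$$
\begin{gathered}
0\le\rho_0\in W^{1,q},\quad\bar\rho_0>0,\quad u_0\in H^1,\quad d_0\in H^2(\Omega;\mathbb S^2),\quad d_0^3\ge0,\\
u_0\cdot n=0,\quad\partial_nd_0=0\quad\text{on }\partial\Omega .
\end{gathered}\tag{1.7}
$$
*Then there is a unique strong solution on $[0,T]$ for every $T>0$, and*
$$
\sup_{t\ge0}\big(\|\rho\|_\infty+\|u\|_{H^1}+\|\nabla d\|_{H^1}\big)\le C.\tag{1.8}
$$
*The constant depends only on $\Omega,A,\mu,\gamma$, the function $\lambda$, and $\bar\rho_0$, $\|\rho_0\|_\infty$, $\|u_0\|_{H^1}$, $\|\nabla d_0\|_{H^1}$.*

To describe the limit as $t\to\infty$, let $d^\perp=(-d^2,d^1,0)$, and let $\mathbf k$ be the $L^2$-projection of $d_0^1\nabla d_0^2-d_0^2\nabla d_0^1$ onto $\mathcal H$. Put $m_0=\int\rho_0u_0/\int\rho_0$ on $\mathbb T^2$, and $m_0=0$ otherwise.

**Theorem 1.2.** *In Theorem 1.1, suppose that $d_0^3\equiv0$ or that $\Omega$ is simply connected. For each $p\in[1,\infty)$ there are $C,\alpha_1>0$, depending only on $p$ and the quantities listed above, such that for $t\ge1$,*
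$$
\|\rho-\bar\rho_0\|_p+\|u-m_0\|_{W^{1,p}}+\|\nabla d-\mathbf k\otimes d^\perp\|_{H^2}+\|d_t+(m_0\cdot\mathbf k)d^\perp\|_{H^1}\le Ce^{-\alpha_1t}.\tag{1.9}
$$

**Theorem 1.3.** *In Theorem 1.2, suppose that $\rho_0$ vanishes at some point, and let $\alpha_1$ be the rate for $p=2$. Then for each $s\in(2,q]$ there is $c>0$ such that $\|\nabla\rho(t)\|_s\ge c\,e^{\alpha_1(s-2)t/s}$ for $t\ge1$.*

**Remark 1.1.** The case $d_0^3\equiv0$, $\lambda=\rho^\beta$ extends the three theorems of [11] from $\beta>4/3$ to $\beta\ge1$. The condition $d_0^3\ge0$ includes both planar directors and the angle condition of [10]. It was used for three-dimensional weak solutions in [12].

**Remark 1.2.** If $\Lambda(s)\ge cs$ for large $s$, then (1.3) holds, and (1.4) follows by integration by parts. So our hypotheses include the viscosity laws of [7, 8, 9]. To our knowledge, three conclusions are new even for the Navier–Stokes system:

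- global existence for $\lambda=\rho$ in general bounded domains;
- the time-uniform bound and exponential decay for $\lambda=\rho$, there and on $\mathbb T^2$;
- global existence for arbitrary data for some laws with $\lambda(\rho)/\rho\to0$.

**Remark 1.3.** Powers $\rho^\beta$ with $\beta<1$ are not covered, and we do not claim that (1.4) is necessary.

We briefly describe the proof and its sources. The main step shows that raising the maximal density from $2^{j-1}$ to $2^j$ uses up a share of the total dissipation of order at least $\int_{2^{j-1}}^{2^j}\lambda(s)s^{-2}(\log s)^{-1}ds$. By (1.4), this can happen only finitely often.

Dyadic density levels, exponents of size $\log\sup\rho$, and an acceleration estimate with polynomial loss come from [6, 7]. The subpolynomial moment bound and the accounting of dissipation by levels follow [9]; see also [8]. We extend the moment bound to sublinear viscosities, using the damping effect of the pressure as in [4]. We also restart the logarithmic energy inequality shortly before each crossing, which makes all constants independent of time.

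The director requires two further ingredients. First, $\tau$ must control $\nabla^2d$. The known arguments use a polar angle [11] or a strict angle condition [13]. We use Hélein's moving frame method [14], which works on the closed hemisphere. Second, the director estimates must scale like the fluid estimates. This is achieved with the corrected flux $J$ of (3.17), which is tangent and therefore creates no boundary terms.

Section 2 contains the tools, Section 3 the density bound, and Section 4 the decay and higher order estimates. The theorems are proved in Section 5.

## 2. Preliminaries

We use the standard local theory, and only for positive density; see [15, 16] and [11, Lemma 2.1]. In that case (1.1) is a transport equation coupled to a uniformly parabolic system, and the particular form of $\lambda$ plays no role.

**Lemma 2.1.** *Assume (1.2), (1.7) and $\inf\rho_0>0$. Then a strong solution with $\rho>0$ and $u,\nabla d\in C([0,T];H^1)$ exists for some $T>0$. The time $T$ is bounded below in terms of $\inf\rho_0$ and the norms in (1.7).*

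**Lemma 2.2.** *For $2\le p<\infty$ and $0<\delta\le1$, with $C=C(\Omega)$,*
$$
\|f\|_p\le C\sqrt p\,\|f\|_2^{2/p}\|f\|_{H^1}^{1-2/p},\qquad\|f\|_\infty^2\le C\|f\|_2\|f\|_{H^2},\tag{2.1}
$$
$$
\|f\|_\infty\le C\delta^{-2/p}\|f\|_p+C\delta^{1/2}\|f\|_{W^{1,4}}.\tag{2.2}
$$

The inequalities (2.1) are those of Gagliardo–Nirenberg and Agmon. For (2.2), compare $f(x)$ with its average over $\Omega\cap B_\delta(x)$ and use Morrey's inequality.

For a vector field $F$, let $\mathcal QF$ be the mean-zero function with $\int\nabla\mathcal QF\cdot\nabla\varphi=\int F\cdot\nabla\varphi$ for all smooth $\varphi$. The following elliptic facts are known. See [5, Lemma 3.4] for (2.4) when $A\not\equiv0$, and [11, Lemma 2.7] and [17] for (2.5).

**Lemma 2.3.** *The operator $\nabla\mathcal Q$ is bounded on $H^1$ and on $L^p$ for $1<p<\infty$. In particular, $\|\mathcal QF\|_p\le C\|F\|_{2p/(p+2)}$ for $2<p<\infty$. If $v$ is tangent, then $\|\nabla\mathcal Qv\|_{H^1}\le C\|\operatorname{div}v\|_2$, and for $k=0,1$ and $2\le p<\infty$,*
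$$
\|v\|_{W^{k+1,p}}\le C\big(\|\operatorname{div}v\|_{W^{k,p}}+\|\operatorname{curl}v\|_{W^{k,p}}+\|v\|_2\big).\tag{2.3}
$$
*The last term can be dropped if $\Omega$ is simply connected. In setting 2,*
$$
\|v\|_{H^1}^2\le C\Big(\|\operatorname{div}v\|_2^2+\|\operatorname{curl}v\|_2^2+\oint A|v|^2\Big).\tag{2.4}
$$
*Finally, if $u\in W^{2,q}$ satisfies (1.5), then*
$$
\|\nabla u\|_\infty\le C(\|\operatorname{div}u\|_\infty+\|\omega\|_\infty)\log(e+\|\nabla^2u\|_q)+C\|\nabla u\|_2+C.\tag{2.5}
$$

**Lemma 2.4** (Wente's inequality [14, 18]). *Let $\Delta\varphi=\nabla f\cdot\nabla^\perp g$, with $\varphi=0$ on $\partial\Omega$, or with $\bar\varphi=0$ on $\mathbb T^2$. Then $\|\varphi\|_\infty\le C\|\nabla f\|_2\|\nabla g\|_2$.*

The next lemma takes the place of the polar representation in [11].

**Lemma 2.5.** *Let $d\in H^2(\Omega;\mathbb S^2)$ satisfy $d^3\ge0$, $\partial_nd=0$ and $\|\nabla d\|_2\le K$. Then*
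$$
\|\nabla d\|_{H^1}\le C(K,\Omega)\big(\|\tau\|_2+\|\nabla d\|_2\big).
$$
*The last term can be dropped if $\Omega$ is simply connected.*

*Proof.* The closed hemisphere carries a smooth orthonormal tangent frame. Let $e_1,e_2$ be its composition with $d$, so that $|\nabla e_l|\le C|\nabla d|$. Set
$$
z_k=\partial_kd\cdot(e_1+ie_2),\qquad B_k=\partial_ke_1\cdot e_2,\qquad\nabla_k=\partial_k+iB_k .
$$
Then $\nabla_kz_l=\partial_k\partial_ld\cdot(e_1+ie_2)$. Hence, for both signs,
$$
(\nabla_1\pm i\nabla_2)(z_1\mp iz_2)=\tau\cdot(e_1+ie_2).\tag{2.6}
$$

Take the Hodge decomposition $B=\nabla\chi+\nabla^\perp\varphi+h$, with $h\in\mathcal H$ and $\varphi$ normalized as in Lemma 2.4. We have $\|h\|_\infty\le C\|B\|_2\le CK$. Also $\Delta\varphi=\operatorname{curl}B=\sum_l\nabla e_1^l\cdot\nabla^\perp e_2^l$, so $\|\varphi\|_\infty\le CK^2$.

Define a complex vector field $w\in H^1$ by
$$
w_1\mp iw_2=e^{i\chi\pm\varphi}(z_1\mp iz_2).
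$$
Then $|w|$ is comparable to $|z|=|\nabla d|$. On $\partial\Omega$ we have $w=e^{i\chi}z$, so $w$ is tangent. Since
$$
i(B_1\pm iB_2)=(\partial_1\pm i\partial_2)(i\chi\pm\varphi)+i(h_1\pm ih_2),
$$
identity (2.6) gives $|\operatorname{div}w\pm i\operatorname{curl}w|\le C(|\tau|+|h||\nabla d|)$. By (2.3),
$$
\|w\|_{H^1}\le C(\|\tau\|_2+\|\nabla d\|_2).
$$
If $\Omega$ is simply connected, then $h=0$ and the last term is absent. Finally,
$$
\|\nabla d\|_{H^1}\le C\|\Delta d\|_2\le C\|\tau\|_2+C\|w\|_4^2\le C\|\tau\|_2+C\|w\|_{H^1}.\qquad\square
$$

## 3. A priori estimates (I): upper bound of the density

In Sections 3 and 4, $(\rho,u,d)$ is a solution on $[0,T]$ as in Lemma 2.1. On $\mathbb T^2$ we make a Galilean transformation so that $m_0=0$. Then $\int\rho u=\int\rho\dot u=0$.

Constants $C,c$ have the dependence stated in Theorem 1.1. In particular, they do not depend on $T$ or $\inf\rho_0$. We write $f\simeq g$ for $cg\le f\le Cg$. Let $R\ge4$ be any number with $\rho\le R$ on $\Omega\times[0,T]$, and put
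$$
\ell=\log R,\qquad r(t)=\max\{1,\|\rho(t)\|_\infty\}\le R .
$$
By (1.2), $\nu(z)\simeq\nu(s)$ for $s/2\le z\le s$. Therefore
$$
\nu(\rho)\le R^C,\qquad\nu(s)\le C(1+\Lambda_+(s)).\tag{3.1}
$$

We repeatedly use $D_t\partial_if=\partial_i\dot f-\partial_iu\cdot\nabla f$ and $\frac d{dt}\int f=\int(\dot f+f\operatorname{div}u)$. With $S=\nabla u+\nabla u^{\mathsf T}-(\operatorname{div}u)I$, they give
$$
\frac d{dt}\int\nabla f\cdot\nabla\varphi=\int(\nabla\dot f-S\nabla f)\cdot\nabla\varphi\qquad\text{whenever }\dot\varphi=0.\tag{3.2}
$$

Let $\Sigma_{ik}=\partial_id\cdot\partial_kd-\frac12|\nabla d|^2\delta_{ik}$, so that $\operatorname{div}\Sigma=\nabla d\cdot\Delta d=\nabla d\cdot\tau$. The system reads
$$
D_t\Lambda(\rho)+P=-G,\qquad\rho\dot u=\nabla G+\mu\nabla^\perp\omega-\operatorname{div}\Sigma,\qquad\dot d=\tau.\tag{3.3}
$$
By (1.5), every vector field $\varphi\in H^1$ satisfies
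$$
\int\big(\rho\dot u\cdot\varphi+G\operatorname{div}\varphi+\mu\omega\operatorname{curl}\varphi-\Sigma:\nabla\varphi\big)+\mu\oint Au\cdot\varphi=\oint\big(G+\tfrac12|\nabla d|^2\big)\varphi\cdot n.\tag{3.4}
$$
Since $\omega+Au\cdot n^\perp$ vanishes on $\partial\Omega$, we also have
$$
G-\bar G=\mathcal Q\big(\rho\dot u+\nabla d\cdot\tau+\mu\nabla^\perp(Au\cdot n^\perp)\big).\tag{3.5}
$$
Define the dissipation by
$$
D_0(v)=\int\big(\nu(\operatorname{div}v)^2+\mu(\operatorname{curl}v)^2\big)+\mu\oint A|v|^2,\qquad D=D_0(u)+\|\tau\|_2^2 .
$$

**Lemma 3.1.** *We have $d^3\ge0$, and $d^3\equiv0$ if $d_0^3\equiv0$. Moreover,*
$$
\sup_{[0,T]}\int\big(\rho|u|^2+P+|\nabla d|^2\big)+\int_0^TD\,dt\le C,\tag{3.6}
$$
$$
\|u\|_{H^1}^2\le CD_0(u),\qquad\|\nabla d\|_{H^1}^2+\|\nabla d\|_4^4\le C(1+\|\tau\|_2^2).\tag{3.7}
$$

*Proof.* The component $d^3$ solves a linear parabolic equation whose coefficients satisfy $|\nabla d|^2,\operatorname{div}u\in L^1(0,T;L^\infty)$. Testing by its negative or positive part gives the first assertions.

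Testing the second and third equations of (1.1) by $u$ and $-\tau$ gives
$$
\frac d{dt}\int\Big(\frac12\rho|u|^2+\frac P{\gamma-1}+\frac12|\nabla d|^2\Big)+D=0,\tag{3.8}
$$
and hence (3.6). Next,
$$
\|v\|_{H^1}^2\le CD_0(v)\quad\text{for tangent }v\ \ \Big(\text{with }\int\rho v=0\text{ on }\mathbb T^2\Big).\tag{3.9}
$$
In setting 2 this is (2.4). On $\mathbb T^2$ it follows from $\bar\rho_0|\bar v|\le\|\rho\|_\gamma\|v-\bar v\|_{\gamma/(\gamma-1)}\le C\|\nabla v\|_2$. Now (3.7) follows from (3.9), Lemma 2.5 and (2.1). $\square$

**Lemma 3.2.** *For every $\varepsilon>0$, $\ \sup_{[0,T]}\int P^2\le C_\varepsilon R^\varepsilon$.*

*Proof.* Fix an integer $m\ge\max\{4,2\gamma\}$ and put $k=m-1$. Let $\psi=\mathcal Q(\rho u)$. Then
$$
\|\psi\|_{2m}\le C\|\rho u\|_{2m/(m+1)}\le C\|\rho\|_m^{1/2}\|\sqrt\rho\,u\|_2\le C\|\rho\|_m^{1/2}\min\{1,D^{1/2}\}.\tag{3.10}
$$
Since $\rho\le e^\ell$ and $\|\rho\|_m\ge c$, (2.1) gives
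$$
\|\rho u\|_m\le\|\rho\|_{m(1+1/\ell)}\|u\|_{m(1+\ell)}\le C\ell^{1/2}D^{1/2}\|\rho\|_m .
$$

Differentiate $\int(\nabla\psi-\rho u)\cdot\nabla\varphi=0$ in time, with $\dot\varphi=0$. By (3.2),
$$
\dot\psi=\mathcal Q(\rho\dot u)+F_1,\qquad F_1=\mathcal Q(S\nabla\psi-\rho u\cdot\nabla u)+\overline{u\cdot\nabla\psi}.
$$
Together with (3.3) and (3.5), this gives
$$
D_t(\Lambda(\rho)+\psi)=-P-\bar G+F_1-F_2,\qquad F_2=\mathcal Q\big(\nabla d\cdot\tau+\mu\nabla^\perp(Au\cdot n^\perp)\big).
$$
Lemma 2.3 and (3.7) yield
$$
\|F_1\|_m\le CD^{1/2}\|\rho u\|_m,\qquad\|F_2\|_{2m}\le C(D^{1/2}+D),\qquad-\bar G\le\bar P+1+CD\int\nu .
$$
Since $(|F_2|-1)_+\le\min\{|F_2|,F_2^2\}$, this function has $L^m$ norm at most $CD$. Choose a constant $K\ge1$ with $K^\gamma\ge2+\sup\bar P$. Then
$$
D_t(\Lambda(\rho)+\psi)\le K^\gamma-P+CD\int\nu+F,\qquad\|F\|_m\le C\ell^{1/2}D\|\rho\|_m.\tag{3.11}
$$

Set
$$
f=(\Lambda(\rho)-\Lambda(K)+\psi)_+,\qquad M=\ell^k+\int\rho f^k,\qquad M_1=1+\int\rho\Lambda_+(\rho)^k .
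$$
By (1.3), $\|\rho\|_m^m\le C\ell^{\alpha k}M_1$. By (3.10) and $1+k/2\le5m/8$,
$$
M_1\le CM+C\|\rho\|_m\|\psi\|_m^k\le CM+C(\ell^{\alpha k}M_1)^{5/8}.
$$
As $5\alpha/3<1$, Young's inequality gives $M_1\le CM$. With (3.1) we get
$$
\|\rho\|_m^m\le C\ell^{\alpha k}M,\qquad\int\nu\le CM^{1/k}.\tag{3.12}
$$

Multiply (3.11) by $k\rho f^{k-1}$ and integrate. On $\{\rho\le K\}$ we have $f\le|\psi|$. Hence (3.10) and $k\ge3$ give
$$
\int\rho f^{k-1}(K^\gamma-P)\le C\int|\psi|^{k-1}\le CD\|\rho\|_m^{(k-1)/2}\le CDM .
$$
The other two terms satisfy
$$
D\int\nu\int\rho f^{k-1}\le CDM,\qquad\int\rho f^{k-1}F\le M^{1-1/k}\|\rho\|_m^{1/k}\|F\|_m\le C\ell^{\alpha+1/2}DM .
$$
Thus $M'\le C\ell^{\alpha+1/2}DM$, and (3.6) gives $M\le C\ell^k\exp(C\ell^{\alpha+1/2})$. Since $\alpha<1/2$, the lemma follows from (3.12). $\square$

From now on $\varepsilon=\frac12\min\{1,\gamma-1\}$. We set
$$
X=R^\varepsilon+D,\qquad Y=X^2+\int\big(\rho|\dot u|^2+|\nabla\tau|^2\big),
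$$
$$
g=1+|u|+|\nabla u|+|G|/\nu+|\tau|+|\nabla d|^2 .
$$
Note that $1\le X\le Y^{1/2}$ and $P/\nu\le Cg$.

**Lemma 3.3.** *With $p=2+\ell$,*
$$
\|\nabla d\|_{H^2}+\|\nabla d\|_\infty^2\le CY^{1/2},\qquad\|G\|_{H^1}+\|\omega\|_{H^1}\le C(rY)^{1/2},\tag{3.13}
$$
$$
\|g\|_2^2\le CX,\qquad\|g\|_4^2\le R^C(XY)^{1/2},\tag{3.14}
$$
$$
\|G\|_p+\|\omega\|_p\le C(r\ell)^{1/2}X^{1/p}Y^{1/2-1/p}.\tag{3.15}
$$

*Proof.* The Neumann estimate for $\Delta d=\tau-|\nabla d|^2d$ gives
$$
\|\nabla d\|_{H^2}\le C\|\tau\|_{H^1}+C\|\nabla d\|_\infty\|\nabla d\|_{H^1}.
$$
Since $\|\nabla d\|_\infty^2\le C\|\nabla d\|_{H^2}$ by (2.1), the first bound in (3.13) follows from (3.7).

Next, $\int G/\nu=-\int P/\nu$ is bounded. Also $\int\nu^{-1}\ge c$, because $\rho\le2\bar\rho_0$ on at least half of $\Omega$. Hence $|\bar G|\le C+C\|G-\bar G\|_1$. From (3.5) and (3.3) we obtain, for each fixed $s\in[2,\infty)$,
$$
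\|G\|_{W^{1,s}}+\|\omega\|_{W^{1,s}}\le C_s\big(1+\|\rho\dot u\|_s+\|\nabla d\cdot\tau\|_s+\|u\|_{W^{1,s}}\big).\tag{3.16}
$$
The case $s=2$ completes (3.13).

Lemma 3.2 and (3.7) give $\|g\|_2^2\le CX$, and so $\|G\|_2^2\le R^CX$. The $L^4$ bound then follows from (2.1), (2.3) and (3.13), using $\operatorname{div}u=(G+P)/\nu$ and $P\le R^\gamma$. Finally, (3.15) follows from (2.1), because $R^{1/p}\le e$. $\square$

We also need an equation for $\tau$. Differentiate $\int\varphi\Delta d=-\int\nabla\varphi\cdot\nabla d$ in time, with $\dot\varphi=0$. By (3.2),
$$
\dot\tau+\tau\operatorname{div}u=\operatorname{div}J+f_0,\qquad J=\nabla\tau-S\nabla d,\qquad n\cdot J=0\ \text{ on }\partial\Omega.\tag{3.17}
$$
Here $f_0=D_t(|\nabla d|^2d)+|\nabla d|^2d\operatorname{div}u$, and
$$
|f_0|+|\dot\Sigma|\le C\big(|\nabla d||\nabla\tau|+|\nabla d|^2g\big).\tag{3.18}
$$

**Lemma 3.4.** *There is a function $\tilde X\simeq X$, with $\tilde X\ge1$, such that*
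$$
\tilde X'+Y\le Cr\ell X^2.\tag{3.19}
$$

*Proof.* Test (3.17) by $\tau$. Using (3.13), (3.18) and $\|\tau\|_4^2\le C(XY)^{1/2}$, we get
$$
\frac12\frac d{dt}\|\tau\|_2^2+\|\nabla\tau\|_2^2=\int\Big(S\nabla d:\nabla\tau+f_0\cdot\tau-\frac12|\tau|^2\operatorname{div}u\Big)\le CX^{1/2}Y^{3/4}.\tag{3.20}
$$

Now take $\varphi=\dot u$ in (3.4). We have
$$
\operatorname{div}\dot u=D_t\frac{G+P}\nu+O(|\nabla u|^2),\qquad\operatorname{curl}\dot u=\dot\omega+\omega\operatorname{div}u,
$$
together with $|\dot\nu|\le b\nu|\operatorname{div}u|$ and $\dot P=-\gamma P\operatorname{div}u$. Hence
$$
\int(G\operatorname{div}\dot u+\mu\omega\operatorname{curl}\dot u)=\frac12\frac d{dt}\int\Big(\frac{G^2}\nu+\mu\omega^2\Big)+O\Big(\int(|G|+|\omega|)g^2\Big).
$$
By (3.14) and (3.15),
$$
\int(|G|+|\omega|)g^2\le(\|G\|_p+\|\omega\|_p)\|g\|_2^{2-4/p}\|g\|_4^{4/p}\le C(r\ell Y)^{1/2}X .
$$
By (3.13) and (3.18),
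$$
\int\Sigma:\nabla\dot u=\frac d{dt}\int\Sigma:\nabla u+O(X^{1/2}Y^{3/4}).
$$
On $\partial\Omega$ we have $\dot u\cdot n=-u\cdot\nabla n\cdot u$ and $u=(u\cdot n^\perp)n^\perp$. Integration by parts along the boundary gives
$$
\oint Au\cdot\dot u=\frac12\frac d{dt}\oint A|u|^2-\frac13\oint(u\cdot n^\perp)^3\,n^\perp\cdot\nabla A .
$$
By the trace theorem, the boundary errors are therefore at most
$$
C\oint(|G|+|\nabla d|^2+|u|)|u|^2\le C(rY)^{1/2}X .
$$

For a large constant $\kappa$, define
$$
\tilde X=\kappa R^\varepsilon+\int\Big(\frac{G^2}\nu+\mu\omega^2+\kappa|\tau|^2-2\Sigma:\nabla u\Big)+\mu\oint A|u|^2 .
$$
By (3.7), $2|\int\Sigma:\nabla u|\le\frac14D_0(u)+C(1+\|\tau\|_2^2)$. With Lemma 3.2, this shows that $\tilde X\simeq X$ and $\tilde X\ge1$ for $\kappa$ large. The estimates above give
$$
\tilde X'+2Y\le2X^2+C(r\ell Y)^{1/2}X+CX^{1/2}Y^{3/4},
$$
and Young's inequality yields (3.19). $\square$

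In the next estimate any fixed power of $R$ may be lost. Put
$$
Z=Y^{3/2}+\|\dot u\|_{H^1}^2+\|\operatorname{div}J\|_2^2 .
$$

**Lemma 3.5.** *There is a function $\tilde Y\simeq Y$, with $\tilde Y\ge1$, such that*
$$
\tilde Y'+cZ\le R^CY^{3/2}.\tag{3.21}
$$

*Proof.* By (1.6), $\dot u$ and $J$ lie in $L^2_{\rm loc}((0,T];H^1)$. The differentiated equations below hold in the dual of the space of tangent $H^1$ fields, and the energy identities are justified by mollifying in time. We often use
$$
\|g^2\|_2+\big\||\nabla d||\nabla\tau|\big\|_2\le R^CY^{3/4}.\tag{3.22}
$$

*Step 1: the velocity.* Let $\varphi(t)$ be tangent for all $t$, so that $\dot\varphi\cdot n=-u\cdot\nabla n\cdot\varphi$ on $\partial\Omega$. Differentiate (3.4) in time and subtract (3.4) written for $\dot\varphi$. We have
$$
|\dot G-\nu\operatorname{div}\dot u|+|\dot\omega-\operatorname{curl}\dot u|+(|G|+|\omega|+|\Sigma|)|\nabla u|\le R^Cg^2 .
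$$
With (3.18), this gives
$$
\begin{aligned}
&\int\big(\rho D_t\dot u\cdot\varphi+\nu\operatorname{div}\dot u\operatorname{div}\varphi+\mu\operatorname{curl}\dot u\operatorname{curl}\varphi\big)+\mu\oint A\dot u\cdot\varphi\\
&\quad\le R^C\int(g^2+|\nabla d||\nabla\tau|)|\nabla\varphi|+C\oint(|G|+|\nabla d|^2)|u||\varphi|+\mu\Big|\oint Au\cdot\nabla(u\cdot\varphi)\Big| .
\end{aligned}
$$
By Stokes' theorem, the last integral has modulus
$$
\Big|\int\nabla^\perp(Au\cdot n^\perp)\cdot\nabla(u\cdot\varphi)\Big|\le C\|u\|_{W^{1,4}}^2\|\varphi\|_{H^1}.
$$
So by (3.13) and (3.22), the whole right side is at most $R^CY^{3/4}\|\varphi\|_{H^1}$.

As in [7], take $\varphi=v=\dot u+a$ with $a=(u\cdot\nabla n\cdot u)n$. On $\mathbb T^2$ take $a=0$. Then $v$ is tangent, $\dot u\cdot v=|v|^2$ on $\partial\Omega$, and
$$
|a|+|\nabla a|\le Cg^2,\qquad|\dot a|\le C(|u||\dot u|+|u|^3).
$$
Hence $\|a\|_{H^1}+\|\rho\dot a\|_{4/3}\le R^CY^{3/4}$, and
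$$
\frac12\frac d{dt}\int\rho|v|^2+D_0(v)\le R^CY^{3/4}\|v\|_{H^1}.
$$
By (3.9),
$$
\frac d{dt}\int\rho|v|^2+c\|\dot u\|_{H^1}^2\le R^CY^{3/2}.\tag{3.23}
$$

*Step 2: the director.* By (3.13), $\|S\nabla d\|_2^2\le CXY^{1/2}$, and so $\|J\|_2^2\le CY$. The definition of $J$ gives
$$
|\dot J-\nabla\dot\tau|\le C|\nabla u||J|+C(g^2+|\nabla\dot u|)|\nabla d| .
$$
Since $J$ is tangent, $\int J:\nabla\dot\tau=-\int\operatorname{div}J\cdot\dot\tau$. By (3.17), (3.18) and (3.22), $\|\dot\tau-\operatorname{div}J\|_2\le R^CY^{3/4}$. Therefore
$$
\frac d{dt}\|J\|_2^2+\frac32\|\operatorname{div}J\|_2^2\le R^CY^{3/2}+CY^{3/4}\|\nabla\dot u\|_2+CX^{1/2}\|J\|_4^2 .
$$
To bound the last term, write
$$
J+S\nabla d=\nabla\tau=\nabla\mathcal QJ+\nabla\mathcal Q(S\nabla d).\tag{3.24}
$$
Lemma 2.3 and (2.1) give
$$
\|J\|_4^2\le C\|J\|_2\|\operatorname{div}J\|_2+C\|S\nabla d\|_4^2\le CY^{1/2}\|\operatorname{div}J\|_2+R^CX^{1/2}Y .
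$$
Consequently,
$$
\frac d{dt}\|J\|_2^2+\|\operatorname{div}J\|_2^2\le R^CY^{3/2}+CY^{3/4}\|\nabla\dot u\|_2.\tag{3.25}
$$

*Step 3.* Let $\tilde Y=\tilde X^2+\int(\rho|v|^2+|J|^2)$. Since $\int\rho|a|^2\le CX^2$ by (3.6), and $\|S\nabla d\|_2^2\le CXY^{1/2}$, we have $\tilde Y\simeq Y$. By (3.19), $(\tilde X^2)'\le R^CY^{3/2}$. Adding (3.23) and (3.25) and applying Young's inequality proves (3.21). $\square$

**Lemma 3.6.** *Let $0<t_*\le1$. For every interval $I\subset[t_*,T]$,*
$$
\sup_I\log Y\le C(t_*)R^C,\qquad\int_I\frac ZY\,dt\le C(t_*)R^C(1+|I|).\tag{3.26}
$$
*With $\sigma=\min\{1,t\}$, every interval $I\subset[0,T]$ of length at most one satisfies*
$$
\sup_I(X+\sigma Y)+\int_I(Y+\sigma Z)\,dt\le C(R).\tag{3.27}
$$

*Proof.* Lemmas 3.4 and 3.5 give
$$
(\log\tilde X)'+c\frac YX\le Cr\ell X,\qquad(\log\tilde Y)'+c\frac ZY\le R^CY^{1/2}.\tag{3.28}
$$
By (3.6), $\int_IX\,dt\le C+R^\varepsilon|I|$. So for each $t$ there is $t'\in[(t-1)_+,t]$ with $X(t')\le CR$; take $t'=0$ if $t\le1$. Integrating the first inequality from $t'$ gives $\log\tilde X\le R^C$ on $[0,T]$. Integrating it again, we get for every $I\subset[0,T]$
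$$
\int_IY^{1/2}dt\le\int_I\Big(X+\frac YX\Big)dt\le R^C(1+|I|).
$$
For $t\ge t_*$ there is thus a time in $[t-t_*,t]$ at which $Y^{1/2}\le R^C/t_*$. The second inequality in (3.28) now gives (3.26).

We have shown that $X\le C(R)$ and $\int_IY\,dt\le C(R)$ when $|I|\le1$. On $(0,1)$, the rest of (3.27) follows from Gronwall's inequality applied to
$$
(t\tilde Y)'+ctZ\le\tilde Y+R^CY^{1/2}\,t\tilde Y,
$$
since $\liminf_{t\to0}tY=0$. For $t\ge1$ it follows from (3.26). $\square$

**Lemma 3.7.** *For every $N>0$,*
$$
\|G\|_\infty\le C_N(R\ell Y)^{1/2}+R^{C-N}(1+\log Y)\frac ZY,\tag{3.29}
$$
*where the exponent $C$ does not depend on $N$.*

*Proof.* By (3.13), (3.14) and (3.16),
$$
\|G\|_{W^{1,4}}\le C\|\rho\dot u\|_4+R^CY^{5/8}.\tag{3.30}
$$
Let $s=4+\log Y$ and $\theta=\frac12+\frac1{s-2}\le1$. Interpolating between $L^2$ and $L^s$, and using (2.1) and $Z/Y\ge Y^{1/2}$, we get
$$
\|\rho\dot u\|_4\le CRs\,Y^{1/2}\Big(\frac ZY\Big)^{\theta/2}\le CRs\,Y^{\theta/4}\frac ZY\le CRs\,Y^{1/8}\frac ZY .
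$$
Also $Y^{5/8}\le Y^{1/8}Z/Y$. Apply (2.2) with $p=2+\ell$ and
$$
\delta=R^{-2N}(X/Y)^{1/2}\le R^{-2N}Y^{-1/4}.
$$
By (3.15), $\delta^{-2/p}\|G\|_p\le Ce^{4N}(R\ell Y)^{1/2}$. The term $\delta^{1/2}\|G\|_{W^{1,4}}$ gives the second term of (3.29). $\square$

**Lemma 3.8.** $\ \sup_{[0,T]}\|\rho\|_\infty\le C$.

*Proof.* Let $j_0\ge2$ be the least integer with $2^{j_0}\ge2\|\rho_0\|_\infty$. For $j\ge j_0$, let $t_j$ be the first time at which $\|\rho\|_\infty=2^j$, if there is one in $[0,T]$. On $[0,t_j]$ we apply the preceding lemmas with $R=2^j$.

*Step 1: the initial layer.* Suppose $t_{j_0}\le1$. Along some particle path the density at least doubles on $[0,t_{j_0}]$. By (3.27) and (3.30),
$$
\|G\|_\infty\le C\|G\|_2^{1/3}\|G\|_{W^{1,4}}^{2/3}\le CZ^{1/3}
$$
on this interval. Hence (3.3) and Hölder's inequality give
$$
2\mu\log2\le C\Big(\int_0^{t_{j_0}}tZ\,dt\Big)^{1/3}\Big(\int_0^{t_{j_0}}t^{-1/2}dt\Big)^{2/3}\le Ct_{j_0}^{1/3}.
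$$
So in all cases $t_{j_0}\ge t_*$, where $t_*\in(0,1]$ depends only on the data.

*Step 2: the cost of one level.* Let $j>j_0$ and $R=2^j$. Choose a particle path on which $\rho=R$ at time $t_j$. Let $s_j$ be the last earlier time at which $\rho=R/2$ on this path, and put $I=[s_j,t_j]$. Then $s_j\ge t_{j-1}\ge t_*$, and $P\ge2^{-\gamma}R^\gamma$ on the path during $I$.

Integrate the first equation of (3.3) along the path. Use (3.29) and (3.26), with $N$ large and independent of $j$. This gives
$$
\Lambda(R)-\Lambda(R/2)+2^{-\gamma}R^\gamma|I|\le C\int_I\Big(jRX+\frac YX\Big)dt+C(1+|I|).\tag{3.31}
$$

If $s_j\le R^{-2}$, put $s_j'=0$. Otherwise, (3.6) provides $s_j'\in[s_j-R^{-2},s_j]$ with $D(s_j')\le CR^2$. In both cases $\log\tilde X(s_j')\le Cj$. Integrating the first inequality of (3.28) over $[s_j',t_j]$, we find
$$
\int_I\frac YX\,dt\le Cj+Cj\int_{s_j'}^{t_j}r(D+R^\varepsilon)\,dt\le Cj\Big(1+\int_0^{t_j}rD\,dt+R^{1+\varepsilon}|I|\Big).
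$$
Since $r\ge R/2$ on $I$, the integral $\int_IjRX\,dt$ obeys the same bound.

Because $1+\varepsilon<\gamma$, there is $j_1>j_0$, depending only on the data, such that for $j\ge j_1$ the pressure term in (3.31) absorbs every term containing $|I|$. Dividing by $j2^j$, we obtain
$$
\int_{2^{j-1}}^{2^j}\frac{\lambda(s)}{s^2\log s}\,ds\le C2^{-j}\Big(1+\int_0^{t_j}rD\,dt\Big),\qquad j\ge j_1.\tag{3.32}
$$

*Step 3: summation.* If $t\le t_j$, then $r(t)\le2^j$. Hence $\sum_{j:\,t_j\ge t}2^{-j}r(t)\le2$ for every $t$. If the level $2^L$ with $L\ge j_1$ is reached, summing (3.32) gives
$$
\int_{2^{j_1-1}}^{2^L}\frac{\lambda(s)}{s^2\log s}\,ds\le C+C\int_0^TD\,dt\le C .
$$
By (1.4), $L$ is bounded in terms of the data alone. $\square$

## 4. A priori estimates (II): decay and higher order estimates

We now fix $R$ by Lemma 3.8, so that (3.27) holds with a constant depending only on the data. In particular (1.8) holds. By (2.3) and (3.13),
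$$
\|\nabla u\|_p\le C_pY^{1/2}\qquad(p<\infty).\tag{4.1}
$$

**Lemma 4.1.** *Under the hypotheses of Theorem 1.2, (1.9) holds for $1\le t\le T$.*

*Proof. Step 1: the director.* We claim that
$$
0\le\|\nabla d\|_2^2-\|\mathbf k\|_2^2\le C\|\tau\|_2^2,\tag{4.2}
$$
$$
\|\nabla d-\mathbf k\otimes d^\perp\|_{H^2}\le C\|\tau\|_{H^1}\qquad(t\ge1).\tag{4.3}
$$
Note that $d$ is bounded in $H^3$ for $t\ge1/2$, by (3.13) and (3.27). If $\Omega$ is simply connected, then $\mathbf k=0$, and both claims follow from Lemma 2.5 and the Neumann estimate in the proof of Lemma 3.3.

If $d^3\equiv0$, put $H=d^1\nabla d^2-d^2\nabla d^1$. This field is tangent, and
$$
\nabla d=H\otimes d^\perp,\quad\operatorname{curl}H=0,\quad\operatorname{div}H=\tau\cdot d^\perp,\quad H_t=\nabla(d^\perp\cdot d_t).
$$
The last identity shows that the projection of $H$ onto $\mathcal H$ is conserved. So $H=\nabla\phi+\mathbf k$ is an orthogonal decomposition, with $\Delta\phi=\tau\cdot d^\perp$ and $\partial_n\phi=0$. The Neumann estimates for $\phi$ give (4.2) and (4.3).

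*Step 2: the energy.* Let $\xi$ be the tangent gradient field with $\operatorname{div}\xi=\rho-\bar\rho_0$. Then $\xi_t=-\nabla\mathcal Q(\rho u)$, and
$$
\|\xi\|_{H^1}\le C\|\rho-\bar\rho_0\|_2,\qquad\|\dot\xi\|_2\le CD^{1/2}.
$$
Testing the momentum equation by $\xi$ gives
$$
\int P(\rho-\bar\rho_0)=\frac d{dt}\int\rho u\cdot\xi+\int\big(\nu(\rho-\bar\rho_0)\operatorname{div}u-\rho u\cdot\dot\xi+(\nabla d\cdot\tau)\cdot\xi\big)+\mu\oint Au\cdot\xi .
$$
Therefore
$$
c\|\rho-\bar\rho_0\|_2^2\le\frac d{dt}\int\rho u\cdot\xi+CD.\tag{4.4}
$$
Let
$$
\mathcal E=\int\Big(\frac12\rho|u|^2+\frac{P-P(\bar\rho_0)}{\gamma-1}+\frac12|\nabla d|^2-\frac12|\mathbf k|^2\Big).
$$
Since $\rho$ is bounded, $\int(P-P(\bar\rho_0))\simeq\|\rho-\bar\rho_0\|_2^2$. By (3.8), (4.2) and (4.4), for small $\eta>0$ the function $\mathcal E_1=\mathcal E-\eta\int\rho u\cdot\xi$ satisfies $\mathcal E_1\simeq\mathcal E$ and $\mathcal E_1'\le-c\mathcal E_1$. Hence
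$$
\|\rho(t)-\bar\rho_0\|_2^2+\int_t^TD\,ds\le Ce^{-ct}.\tag{4.5}
$$

*Step 3: derivatives.* Let $y=\|\nabla u\|_2^2+\|\tau\|_2^2+\|J\|_2^2$. For $t\ge1/2$ we have $Y\le C$. Then (3.20), (3.25) and
$$
\frac d{dt}\|\nabla u\|_2^2\le C\|\nabla u\|_2\|\nabla\dot u\|_2+C\|\nabla u\|_3^3
$$
give $y'\le CZ^{1/2}$. The identity $\|J\|_2^2=-\int\tau\cdot\operatorname{div}J-\int S\nabla d:J$ gives $y\le C(DZ)^{1/2}$. So for $t\ge1$ and $0<h\le1/2$, (3.27) and (4.5) imply
$$
y(t)\le\frac1h\int_{t-h}^ty\,ds+C\int_{t-h}^tZ^{1/2}ds\le\frac Che^{-ct/2}+Ch^{1/2}.
$$
The choice $h=\frac12e^{-ct/4}$ shows that $\|u\|_{H^1}$ and $\|\tau\|_{H^1}$ decay exponentially. So does the $H^1$ norm of $d_t=\tau-u\cdot\nabla d$.

The $L^p$ bounds follow by interpolation with Lemma 3.8 and (4.1), and the bound on $\nabla d$ follows from (4.3). Undoing the Galilean transformation replaces $d_t$ by $d_t-m_0\cdot\nabla d$, which gives (1.9). $\square$

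**Lemma 4.2.** *All norms in (1.6) are bounded by a constant depending only on the data in Theorem 1.1, $T$, $q$ and $\|\rho_0\|_{W^{1,q}}$.*

*Proof.* Let $y=Y^{1/2}+\|\rho\dot u\|_q+\|\nabla\tau\|_q$. By (3.24) and (4.1), $\|\dot u\|_{q^2}+\|\nabla\tau\|_{q^2}\le CZ^{1/2}$. Interpolation gives
$$
y\le CY^{\vartheta/2}Z^{(1-\vartheta)/2},\qquad\vartheta=\frac{2(q-1)}{q^2-2}>\frac2{q+1}.
$$
By (3.27), $t^{(1-\vartheta)/2}y$ is bounded in $L^2(0,T)$. Hence
$$
\int_0^T\big(y^{(q+1)/q}+ty^2\big)dt\le C.\tag{4.6}
$$

From (3.16), (2.3) and the Neumann estimate for $d$,
$$
\|G\|_{W^{1,q}}+\|\omega\|_{W^{1,q}}+\|\nabla d\|_{W^{2,q}}\le Cy,\qquad\|u\|_{W^{2,q}}\le Cy(1+\|\nabla\rho\|_q).
$$
Interpolation with the $L^2$ bounds gives $\|\operatorname{div}u\|_\infty+\|\omega\|_\infty\le Cy^{q/(2q-2)}$. This exponent is less than one, so (2.5) yields $\|\nabla u\|_\infty\le Cy\log(e+\|\nabla\rho\|_q)$. The continuity equation gives
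$$
\frac d{dt}\|\nabla\rho\|_q\le C\|\nabla u\|_\infty\|\nabla\rho\|_q+C\|\nabla^2u\|_q .
$$
Thus $\frac d{dt}\log\log(e+\|\nabla\rho\|_q)\le Cy$, and $\|\nabla\rho\|_q\le C$ by (4.6). It follows that $\|u\|_{W^{2,q}}\le Cy$ and $\|\rho_t\|_2\le C$.

Finally, use $u_t=\dot u-u\cdot\nabla u$, $d_t=\tau-u\cdot\nabla d$ and $\Delta d=\tau-|\nabla d|^2d$, together with (2.3), (3.13) and (3.24). They give
$$
\|u\|_{H^2}+\|\nabla d\|_{H^2}+\|\sqrt\rho\,u_t\|_2+\|\nabla d_t\|_2\le CY^{1/2},
$$
$$
\|u_t\|_{H^1}+\|\tau\|_{H^2}+\|\nabla d_t\|_{H^1}+\|\nabla d\|_{H^3}\le C(Z^{1/2}+y).
$$
The lemma now follows from (3.27) and (4.6). $\square$

## 5. Proofs of Theorems 1.1–1.3

**Proof of Theorem 1.1.** *Existence.* For $0<\delta<1$, apply Lemma 2.1 to $(\rho_0+\delta,u_0,d_0)$. On bounded time intervals, Lemma 4.2 controls the norms in (1.7). It also bounds $\int\|\operatorname{div}u\|_\infty dt$, so the density stays bounded away from zero. The solution is therefore global.

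The bounds of Sections 3 and 4 are uniform in $\delta$. By the Aubin–Lions lemma, along a subsequence $\rho^\delta$ converges uniformly on $\overline\Omega\times[0,T]$, $d^\delta$ converges in $C([0,T];H^1)$, and $u^\delta$ converges in $L^2(0,T;H^1)$, for every $T$. The limit solves (1.1) and (1.5), and it inherits (1.8) and the bounds in (1.6).

Since $(\rho^\delta u^\delta)_t$ is bounded in $L^2(0,T;L^2)$, the momentum is continuous in $L^2$ and attains its initial value. The continuity of $\rho$ in $W^{1,q}$ follows from the transport equation, because $u\in L^1(0,T;W^{2,q})$.

*Uniqueness.* Let $(\rho_i,u_i,d_i)$, $i=1,2$, be strong solutions with the same data. Write $\hat f=f_1-f_2$ and $\dot u_i=\partial_tu_i+u_i\cdot\nabla u_i$. By (1.6) and (2.1), the function
$$
\Gamma=1+\sum_{i=1}^2\big(\|\nabla u_i\|_\infty+t\|\nabla u_i\|_\infty^2+t\|\dot u_i\|_4^2+\|u_i\|_\infty^2+\|\nabla d_i\|_\infty^2\big)
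$$
belongs to $L^1(0,T)$.

The continuity equations give $\frac d{dt}\|\hat\rho\|_2\le C\Gamma\|\hat\rho\|_2+C\|\hat u\|_{H^1}$, and so $\|\hat\rho\|_2\le Ct$. Test the difference of the director equations by $\hat d-\Delta\hat d$. We find that $\Theta=t^{-1}\|\hat\rho\|_2^2+\|\hat d\|_{H^1}^2$ satisfies
$$
\Theta'\le C\Gamma\Theta+C\|\hat u\|_{H^1}^2,\qquad\Theta(0+)=0.\tag{5.1}
$$
The difference of the momentum equations is
$$
\begin{aligned}
&\rho_1(\hat u_t+u_1\cdot\nabla\hat u)-\nabla(\nu_1\operatorname{div}\hat u)-\mu\nabla^\perp\hat\omega\\
&\qquad=-\hat\rho\,\dot u_2-\rho_1\hat u\cdot\nabla u_2+\nabla(\hat\nu\operatorname{div}u_2-\hat P)-\operatorname{div}\hat\Sigma .
\end{aligned}
$$
Here $|\hat\nu|+|\hat P|\le C|\hat\rho|$ and $|\hat\Sigma|\le C(|\nabla d_1|+|\nabla d_2|)|\nabla\hat d|$. Test by $\hat u$ and use (2.4), or on $\mathbb T^2$ the inequality $\|\hat u\|_{H^1}\le C(\|\nabla\hat u\|_2+\|\sqrt{\rho_1}\hat u\|_2)$. This gives
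$$
\frac d{dt}\|\sqrt{\rho_1}\hat u\|_2^2+c\|\hat u\|_{H^1}^2\le C\Gamma\big(\|\sqrt{\rho_1}\hat u\|_2^2+\Theta\big).\tag{5.2}
$$
Moreover, $\int\rho_1|\hat u|^2=\int(\rho_1u_1-\rho_2u_2-\hat\rho u_2)\cdot\hat u\to0$ as $t\to0$. Add a small multiple of (5.1) to (5.2). Gronwall's inequality then shows that the two solutions coincide. $\square$

**Proof of Theorem 1.2.** Lemma 4.1 applies to the approximate solutions, uniformly in $\delta$. Their mean densities and mean velocities converge to $\bar\rho_0$ and $m_0$, and $\mathbf k$ does not depend on $\delta$. So (1.9) follows by weak lower semicontinuity. $\square$

**Proof of Theorem 1.3.** Since $\nabla u\in L^1(0,T;L^\infty)$, the density vanishes along the particle path issuing from a zero of $\rho_0$. The Gagliardo–Nirenberg inequality then gives
$$
\bar\rho_0\le\|\rho-\bar\rho_0\|_\infty\le C\|\rho-\bar\rho_0\|_2^{\frac{s-2}{2s-2}}\|\nabla\rho\|_s^{\frac s{2s-2}},
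$$
and the claim follows from (1.9). This is the argument of [17]. $\square$
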